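\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear, round]{natbib}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mdframed}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\CSReg}{\mathrm{CSReg}}

\title{First-Price Auction with Learning Bidders:\\ Convergence to the Bayes-Nash Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classic theory of the first-price auction with independent and identically distributed values predicts that bidders play its Bayes-Nash equilibrium. Whether bidders who merely learn from experience reach this equilibrium has been known only for special algorithms or restricted strategies. We answer the question for bidders with vanishing swap regret. Passing to a one-shot auction in which bidders approximately best respond, we show:
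(1) For any number of bidders, and for a class of priors that includes the standard log-concave families, the bids converge to the equilibrium bids at a rate polynomial in the average swap regret. The bidders may run different algorithms and use arbitrary randomized, non-monotone strategies.
(2) For these priors, the Bayes-Nash equilibrium is the only correlated equilibrium.
(3) Some condition on the prior is necessary. For a prior with three values, two bidders can keep their swap regret bounded while allocating the item inefficiently in a constant fraction of the rounds.
\end{abstract}

\section{Introduction}
The textbook prediction for a first-price auction is its Bayes-Nash equilibrium: when values are drawn independently from a common prior, every bidder shades his value according to the same increasing function $\beta$ \citep{krishna2009}. To compute $\beta$, a bidder has to know the prior and the number of competitors, and he has to trust that they do the same computation. The programs that bid in online markets are rarely in this position. They adjust their bids according to what has worked before.

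We model such bidders as learners with vanishing \emph{swap regret} \citep{foster1997, hart2000, blum2007}. This means that, in hindsight, no rule of the form ``whenever my value was $v$ and I bid $b$, I should have bid $b'$ instead'' would have helped much. A bidder can guarantee this without knowing the prior, observing only whether he wins.

Do learners end up at the classic prediction? For a single learner without private information who faces a principal, \citet{lin2025} show that vanishing swap regret pins the principal's utility to its classic value. They do so by reducing learning to approximate best response. For several privately informed learners, general theory only says that play approaches a \emph{set} of correlated equilibria. In simulated first-price auctions, learning algorithms regularly find $\beta$ \citep{bichler2021}, and explaining this has been an open problem \citep{bichler2023, ahunbay2025}. The available proofs need a long exploration phase and two uniform bidders \citep{feng2021}, values that never change \citep{deng2022}, or symmetric play with well-behaved strategies \citep{ahunbay2025}.

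This leaves three questions. (1) Is vanishing swap regret, by itself, enough for convergence to $\beta$? (2) If so, is the convergence quantitative? (3) Does the answer depend on the prior?

\paragraph*{\bf Our contributions.}
The answer to all three is yes. Our positive results assume a bounded density and that the equilibrium shading $v-\beta(v)$ increases at a positive rate (Assumption~\ref{as:prior}). This holds for the uniform, truncated normal and truncated exponential priors, and for Beta priors with parameters at least $1$.

\vspace{0.5em}
\noindent\textbf{Result 1} (Corollary~\ref{cor:learning}).
\emph{If each of $n\ge2$ bidders has swap regret at most $\CSReg(T)$ in $T$ rounds, then the bids of every bidder $i$ satisfy
\[
\frac1T\sum_{t=1}^T\E\big|b_i^t-\beta(v_i^t)\big|\le C\Big(\frac{\CSReg(T)}{T}\Big)^{c},
\]
where $C,c>0$ depend only on $n$ and the prior.}
\vspace{0.5em}

The absolute value is inside the sum. So the strategies of almost all individual rounds are close to $\beta$, and not only their time average. Result 1 follows from a statement about the one-shot auction.

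\vspace{0.5em}
\noindent\textbf{Result 2} (Theorem~\ref{thm:main}).
\emph{Every $\delta$-correlated equilibrium is within $C\delta^c$ of the Bayes-Nash equilibrium. In particular, the correlated equilibrium is unique.}
\vspace{0.5em}

When values are common knowledge, correlated equilibria of the first-price auction are known to be efficient \citep{feldman2016}. One might guess that Result 2 likewise holds for every prior. It does not.

\vspace{0.5em}
\noindent\textbf{Result 3} (Theorem~\ref{thm:counter}).
\emph{There is a prior with three values for which the two-bidder auction has an inefficient correlated equilibrium, although its symmetric Bayes-Nash equilibrium is efficient. Hence bidders with swap regret $O(1)$ can stay away from that equilibrium forever.}

\paragraph*{\bf Some intuitions.}
Following \citet{lin2025}, we treat a learner's context and action, here his value and his own bid, as one signal. Small swap regret says that the bid is an approximate best response to the competing bids, pooled over the rounds with that signal. In their setting, a perturbation of the principal's strategy then turns approximate best response into exact best response. Here the environment of each learner consists of other learners and cannot be perturbed. Any single bidder may have good reason to bid far from $\beta$, so the argument has to involve all bidders at once.

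We measure a bid by its \emph{position}, the quantile of the type that would submit it in equilibrium. We then score each position by a linear functional of the distribution of competing bids. The score is chosen to have two properties. First, a best-responding bidder scores more at his actual position than at his equilibrium position, by an amount quadratic in their distance. Second, the \emph{sum} of these excess scores over all bidders is at most a boundary term, because exactly one bidder wins. Together, the two properties leave no room for deviations from $\beta$.

The prior matters only for bidders who bid \emph{above} $\beta$. Such a bidder may be jumping over a range in which, given his signal, there is little competition. Our score charges him for this range, and he can afford the charge if shading increases with value. When two values are very close he cannot, and Result 3 is built from such a jump.

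\paragraph*{\bf Structure of the paper.}
Section~\ref{sec:model} sets up the model and Section~\ref{sec:reduction} gives the reduction to the one-shot auction. Section~\ref{sec:oneshot} proves the main theorem and constructs the counterexample. Section~\ref{sec:applications} draws the consequences for specific priors and for revenue, and Section~\ref{sec:discussion} lists what remains open.

\subsection{Related Works}
The work closest to ours is \citet{ahunbay2025}, who study coarse correlated equilibria of the same auction through duality. Their uniqueness results concern symmetric play with differentiable, increasing strategies. They need a strictly concave prior or a further restriction on the strategies, and they show that external-regret learners can otherwise pool at low prices. We use the stronger notion of swap regret. In return we need no symmetry, monotonicity or smoothness of play, and we cover many non-concave priors.

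Among other convergence results, \citet{feng2021} treat two mean-based learners with uniform values after an initial exploration phase. \citet{deng2022} and \citet{kolumbus2022} treat fixed values. \citet{bichler2023} show that the usual monotonicity conditions for the convergence of gradient dynamics fail in this auction.

Uniqueness of the Bayes-Nash equilibrium is well understood \citep{maskin2003, chawla2013}, but those arguments rely on independent strategies. Our solution concept is the agent-normal-form correlated equilibrium \citep{forges1993}. Its connection to learning, and that of related concepts, is studied by \citet{hartline2015} and \citet{fujii2023}. \citet{lopomo2011} show, for two bidders with binary values, that a cartel which can only recommend bids gains nothing. \citet{bergemann2017} let signals carry information about the opponents' values, and then many outcomes are possible. We borrow their uniform upward deviations in Lemma~\ref{lem:apriori}. Restricting correlated equilibria by a weighted sum of incentive constraints is a classic method \citep{hart1989, myerson1997}. To our knowledge, the weights we use and Results 1 to 3 are new.

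Finally, a large literature studies a strategic player who faces a learner \citep{braverman2018, deng2019, lin2025}; see \citet{hartline2026} for a survey. In our model the seller's mechanism is fixed and all other players learn.

\section{First-Price Auction with Learning Bidders}
\label{sec:model}

\subsection{First-Price Auction}
There are $n\ge2$ bidders, and we write $k=n-1$. Their values $v_i$ are drawn independently from a prior $F$ on $[0,1]$. Each bidder submits a bid $b_i\in[0,1]$. The highest bidder wins and pays his bid, with ties broken uniformly at random, so bidder $i$ gets utility $u_i=(v_i-b_i)\one[i\text{ wins}]$.

Suppose $F$ has a density $f$ that is continuous and positive on $(0,1)$. Then the symmetric Bayes-Nash equilibrium is $\beta(v)=v-m(v)$, where \citep{krishna2009}
\begin{equation}\label{eq:beta}
m(v)=\int_0^v\Big(\frac{F(w)}{F(v)}\Big)^{k}dw,\qquad \beta'(v)=k\,m(v)\frac{f(v)}{F(v)}.
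\end{equation}
We call $m(v)$ the \emph{shading}.

\subsection{Learning Bidders}
\begin{mdframed}[frametitle={First-Price Auction with Learning Bidders}]
For $t=1,\dots,T$:
\begin{itemize}
\item[(1)] Each bidder $i$ picks a strategy $\rho_i^t$, which maps values to distributions over bids. The choice may depend on the past and on randomness shared with the others.
\item[(2)] Fresh values $v_i^t\sim F$ are drawn, and each bidder independently draws $b_i^t\sim\rho_i^t(v_i^t)$.
\item[(3)] The auction is run. Bidder $i$ gets utility $u_i^t$ and learns at least whether he won.
\end{itemize}
\end{mdframed}

A \emph{deviation} is a measurable function $d$ with $0\le d(v,b)\le v$. Its \emph{gain} for bidder $i$ in one auction is\footnote{Letting the deviation win ties does not change the supremum of the expected gain, because a slightly higher bid wins them. Deviations above the value are never useful.}
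\[
g_i(d)=\big(v_i-d(v_i,b_i)\big)\,\one\big[d(v_i,b_i)\ge\max_{j\ne i}b_j\big]-u_i .
\]
We write $g_i^t(d)$ for the gain in round $t$.

\begin{definition}
The bidders have \emph{contextual swap regret} at most $\CSReg(T)$ if $\E\sum_{t=1}^Tg_i^t(d)\le\CSReg(T)$ for every bidder $i$ and every deviation $d$.
\end{definition}

This is the notion of \citet{lin2025}, with the value as the context. It can be achieved by discretization (Appendix~\ref{app:algorithm}).

\begin{proposition}\label{prop:algorithm}
There is an algorithm that does not know $F$, observes only its own value and whether it wins, and has contextual swap regret $O(T^{4/5})$ against any opponents.
\end{proposition}

\section{Reduction from Learning to Approximate Best Response}
\label{sec:reduction}
In the one-shot auction, a random \emph{state} $\omega$, independent of the values, specifies a strategy for each bidder. Given $\omega$, the pairs $(v_i,b_i)$ are independent across bidders.

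\begin{definition}
Such a random strategy profile is a \emph{$\delta$-correlated equilibrium} if $\E g_i(d)\le\delta$ for all $i$ and $d$. For $\delta=0$ it is a \emph{correlated equilibrium}.
\end{definition}

Deviations see only the bidder's own value and bid. Allowing them to see his whole strategy would shrink the set of equilibria, so our uniqueness result covers that notion too.

\begin{proposition}\label{prop:reduction}
If the bidders have contextual swap regret at most $\CSReg(T)$, then the play in a uniformly random round is a $\frac{\CSReg(T)}{T}$-correlated equilibrium.
\end{proposition}
\begin{proof}
Draw $t$ uniformly and let $\omega=(\rho_1^t,\dots,\rho_n^t)$. The values of round $t$ are independent of $\omega$, and the expected gain of $d$ is $\frac1T\E\sum_tg_i^t(d)$.
\end{proof}

We now regard $(v_i,b_i)$ as the signal of bidder $i$, as in the proof of Theorem 3.4 of \citet{lin2025}. Let $p_i$ be his probability of winning given this signal, and define his \emph{regret at the signal} by
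\[
r_i=\sup_{0\le b\le v_i}(v_i-b)\Pr\big[\max_{j\neq i}b_j\le b \,\big|\, v_i,b_i\big]-(v_i-b_i)\,p_i .
\]

\begin{lemma}\label{lem:pooled}
In a $\delta$-correlated equilibrium, $r_i\ge0$ and $\E r_i\le\delta$.
\end{lemma}
\begin{proof}
Taking $b=\min\{b_i,v_i\}$ shows $r_i\ge0$. By right-continuity, the supremum can be restricted to rational $b$. So for every $\eta>0$ there is a measurable deviation attaining it up to $\eta$, and its expected gain is at least $\E r_i-\eta$.
\end{proof}

\section{First-Price Auction with Approximate Best Response}
\label{sec:oneshot}

\paragraph*{\bf Assumption and main results.}
\begin{assumption}[Increasing shading]\label{as:prior}
The prior has a density $f\le L$ that is continuous and positive on $(0,1)$, and for some $\mu\in(0,1)$ we have $m'(v)\ge\mu$ on $(0,1)$. Equivalently, $\beta'(v)\le1-\mu$.
\end{assumption}

\begin{theorem}\label{thm:main}
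Under Assumption~\ref{as:prior}, every $\delta$-correlated equilibrium satisfies
\[
\E\,|b_i-\beta(v_i)|\le C\delta^{c}\quad\text{for all }i,\qquad\text{where } c=\frac{\mu^3}{1620\,n(n+1)}
\]
and $C$ depends only on $n,\mu,L$. In particular, in every correlated equilibrium $b_i=\beta(v_i)$ almost surely.
\end{theorem}

\begin{theorem}\label{thm:counter}
Let $n=2$, and let the value be $0$, $1-\eps$ or $1$ with probabilities $\frac1{20},\frac1{20},\frac{18}{20}$. For all sufficiently small $\eps>0$, there is a correlated equilibrium with finitely many states in which a bidder of value $1-\eps$ beats a bidder of value $1$ with positive probability.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}
Throughout, $C$ denotes constants that depend only on $n,\mu,L$. We may assume $0<\delta\le1$. The first step removes bids above the value (Appendix~\ref{app:cap}).

\begin{lemma}\label{lem:cap}
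Replacing each $b_i$ by $\min\{b_i,v_i\}$ in a $\delta$-correlated equilibrium gives an $(n^2+3)\delta^{\mu/3}$-correlated equilibrium, and changes each bid by at most $(n+2)\delta^{\mu/3}$ in expectation.
\end{lemma}

So we assume $b_i\le v_i$ from now on, and prove the theorem with the exponent $3c/\mu$.

\paragraph*{\bf Positions.}
For $x\in[0,1]$, let $v(x)=F^{-1}(x)$, $B(x)=\beta(v(x))$ and $M(x)=m(v(x))$. For $x>1$, let $M(x)=M(1)x^{k\mu}$ and $B(x)=B(1)+(M(x)-M(1))/\mu$. Then $B$ is an increasing bijection of $[0,\infty)$. By \eqref{eq:beta} and Assumption~\ref{as:prior}, for all positive $x\ne1$,
\begin{equation}\label{eq:ode}
xB'(x)=kM(x),\qquad xM'(x)\ge k\mu M(x).
\end{equation}
Bidder $i$ has \emph{quantile} $q_i=F(v_i)$ and \emph{position} $s_i=B^{-1}(b_i)$. The quantile is uniform given $\omega$, and equilibrium play means $s_i=q_i$. A bidder of quantile $q$ who wins at position $x$ earns $\pi(q,x)=v(q)-B(x)$.

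\begin{lemma}\label{lem:margin}
For $q\in(0,1]$:
\begin{itemize}
\item[(a)] $M(q)\ge\mu v(q)\ge\mu q/L$, and $B(x)\le(x/q)^{k\mu}v(q)$ for $x\le q$.
\item[(b)] $\dfrac{\pi(q,x)}{\pi(q,y)}\le\dfrac{1+k\ln(q/x)}{1+k\ln(q/y)}$ for $0<x\le y\le q$.
\item[(c)] $\pi(q,qe^{D})\le M(q)\big(1-kD-\frac\mu2k^2D^2\big)$ for $D\ge0$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The first part follows from $m'\ge\mu$ and $f\le L$. It gives $xB'\ge k\mu B$ on $(0,1)$, and hence the second part.
(b) As $M$ is increasing, $\pi(q,x)=M(q)+\int_x^qkM(y)\frac{dy}y\ge M(x)(1+k\ln\frac qx)$. Since $x\,\partial_x\pi=-kM(x)$, the ratio $\pi(q,x)/(1+k\ln\frac qx)$ is nondecreasing in $x$.
(c) By \eqref{eq:ode}, $M(qe^\zeta)\ge M(q)(1+k\mu\zeta)$. Integrate this over $\zeta\in[0,D]$.
\end{proof}

For each state $\omega$, define
\[
G_i(x)=\Pr[s_i\le x\mid\omega],\qquad H_i=\prod_{j\ne i}G_j,\qquad W=\prod_jG_j .
\]
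Since $\pi(q_i,s_i)\ge0$, Lemma~\ref{lem:margin}(c) gives $s_i<q_ie^{1/k}$. Hence
\begin{equation}\label{eq:lower}
G_i(x)\ge xe^{-1/k}\quad\text{and}\quad H_i(x)\ge x^k/e\qquad\text{for }x\le e^{1/k}.
\end{equation}
Let $\bar H_i(x)=\Pr[\max_{j\ne i}s_j\le x\mid q_i,s_i]=\E[H_i(x)\mid q_i,s_i]$ be the pooled distribution of the competition. The definition of $r_i$ says that
\begin{equation}\label{eq:obey}
\pi(q_i,x)\,\bar H_i(x)\le\pi(q_i,s_i)\,p_i+r_i\qquad\text{for all }x\le q_i .
\end{equation}

We measure the error of bidder $i$ by $\ell_i=\min\{1,|\ln(s_i/q_i)|\}$. It is spread over the interval $I_i=[\min\{q_i,s_i\},\max\{q_i,s_i\})$. The total error crossing position $x$, and the total error above position $a$, are
\[
\Phi(x)=\frac1{x^n}\sum_i\E\big[\ell_i\,\one[x\in I_i]\,H_i(x)\big],\qquad Y(a)=\int_a^\infty\Phi(x)\frac{dx}x .
\]
By the tower property, $H_i$ can be replaced by $\bar H_i$ in the definition of $\Phi$.

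\paragraph*{\bf The score.}
Against a distribution function $H$, the score of position $x$ is
\[
\Lambda_H(x)=\frac{H(x)}{x^n}-\int_x^\infty\frac{H(y)}{y^{n+1}}\,dy .
\]
Fix a threshold $a\in(0,1]$. The \emph{excess score} of bidder $i$ is
\[
X_i=\Lambda_{\bar H_i}(\max\{s_i,a\})-\Lambda_{\bar H_i}(\max\{q_i,a\})-\one[s_i>a]\,\frac{\bar H_i(s_i)-p_i}{s_i^n}.
\]
The last term accounts for ties: it replaces $\bar H_i(s_i)$ by the true probability of winning. The next two lemmas are the two properties announced in the introduction. The first is proved in Appendix~\ref{app:single}.

\begin{lemma}[One bidder]\label{lem:single}
Almost surely,
\[
X_i\ \ge\ \frac\mu{15}\,\ell_i\int_{I_i\cap[a,\infty)}\frac{\bar H_i(y)}{y^{n+1}}\,dy\ -\ \frac n\mu\,\ell_i\,\one[a\in I_i]\,\frac{\bar H_i(a)}{a^n}\ -\ \frac{9\,r_i}{a^nM(a)} .
\]
\end{lemma}

\begin{lemma}[All bidders]\label{lem:all}
$\sum_i\E X_i\le8n\,\Phi(a)$.
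\end{lemma}
\begin{proof}
By the tower property, we may replace $\bar H_i$ by $H_i$ and $p_i$ by $\one[i\text{ wins}]$ in $X_i$, and then condition on $\omega$.

\emph{Actual positions.} The winner's position has distribution function $W$, and $G_iH_i=W$ for every $i$. So the terms involving the $s_i$ add up to
\[
\int_{(a,\infty)}\frac{dW(x)}{x^n}+\frac{nW(a)}{a^n}-n\int_a^\infty\frac{W(y)}{y^{n+1}}\,dy=\frac{kW(a)}{a^n},
\]
where we integrated the first term by parts.

\emph{Equilibrium positions.} Since $q_i$ is uniform and $H_i\le1$,
\[
\E\big[\Lambda_{H_i}(\max\{q_i,a\})\mid\omega\big]=\frac{H_i(a)}{a^k}+\int_a^1\frac{H_i(y)}{y^n}\,dy-\int_a^\infty\frac{\min\{y,1\}H_i(y)}{y^{n+1}}\,dy\ \ge\ \frac{H_i(a)}{a^k}-\frac1n .
\]

Put $h_i=G_i(a)/a\ge e^{-1/k}$, $\Pi=\prod_ih_i$ and $w_i=1-1/h_i$. The two displays give $\sum_i\E X_i\le\E\Psi$, where
\[
\Psi=k\Pi-\sum_i\frac\Pi{h_i}+1=\Pi\Big(\prod_i(1-w_i)-1+\sum_iw_i\Big).
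\]
For $\theta\in[0,1]$, each factor $1-\theta w_i$ lies in $[0,e^{1/k}]$. So the second derivative of $\theta\mapsto\prod_i(1-\theta w_i)$ is at most $e(\sum_i|w_i|)^2$, and Taylor's theorem gives $\Psi\le\frac{en}2\Pi\sum_iw_i^2$.

\emph{Comparison with $\Phi(a)$.} If $h_i\ge1$, the event $s_i\le a<q_i$ has probability at least $a(h_i-1)$ given $\omega$, and $\ell_i\ge1-a/q_i$ on it. As $q_i$ has density at most $1$,
\[
\E\big[\ell_i\one[a\in I_i]\mid\omega\big]\ge a\int_1^{h_i}\Big(1-\frac1x\Big)dx\ge\frac{a(h_i-1)^2}{2h_i}.
\]
If $h_i<1$, the event $q_i\le a<s_i$ has probability at least $a(1-h_i)$, and $\ell_i\ge1-q_i/a$ on it. The same expectation is then at least $a(1-h_i)^2/2$. In both cases it is at least $a(h_i-1)^2/(2eh_i)$. Hence $\Phi(a)\ge\frac1{2e}\E[\Pi\sum_iw_i^2]$, and $\E\Psi\le e^2n\,\Phi(a)\le8n\,\Phi(a)$.
\end{proof}

We also need a crude bound showing that the bidders do not pool at very low bids (Appendix~\ref{app:apriori}).

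\begin{lemma}\label{lem:apriori}
$\Phi(a)\le C(1+\delta a^{-n-1})$ for all $a\in(0,1]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take expectations in Lemma~\ref{lem:single}, sum over $i$, and apply Lemmas~\ref{lem:pooled} and~\ref{lem:all}:
\[
\frac\mu{15}Y(a)\le\Big(\frac n\mu+8n\Big)\Phi(a)+\frac{9n\delta}{a^nM(a)} .
\]
With $\kappa=\mu^2/(135n)$ and Lemma~\ref{lem:margin}(a), this yields
\begin{equation}\label{eq:gronwall}
\kappa Y(a)\le\Phi(a)+L\delta a^{-n-1}\qquad\text{for all }a\in(0,1].
\end{equation}
The function $Y$ is locally absolutely continuous, with $xY'(x)=-\Phi(x)$ almost everywhere. So \eqref{eq:gronwall} gives $(x^\kappa Y(x))'\le L\delta x^{\kappa-n-2}$ on $(0,1)$.

Now fix $a=\delta^{1/(n+1)}$. Then $Y(a)\le C$ by \eqref{eq:gronwall} and Lemma~\ref{lem:apriori}. Integrating from $a$ to $\sqrt a$ gives
\[
a^{\kappa/2}\,Y(\sqrt a)\le a^\kappa\,(Y(a)+L),\qquad\text{so}\qquad Y(\sqrt a)\le Ca^{\kappa/2}.
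\]

By \eqref{eq:lower}, $H_i(y)y^{-n-1}\ge1/(e^2y)$ on $I_i$. If $q_i\ge e\sqrt a$, the integral of $1/y$ over $I_i\cap[\sqrt a,\infty)$ is at least $\ell_i$. Therefore $\E\big[\ell_i^2\,\one[q_i\ge e\sqrt a]\big]\le e^2Y(\sqrt a)$, and
\[
\E\ell_i\le e\sqrt a+e\sqrt{Y(\sqrt a)}\le Ca^{\kappa/4}.
\]
Finally, $|b_i-\beta(v_i)|\le ke\,\ell_i$. This is trivial if $\ell_i=1$, and otherwise it follows from \eqref{eq:ode} and $M\le e$ on $I_i$. So $\E|b_i-\beta(v_i)|\le C\delta^{\kappa/(4n+4)}$, and $\kappa/(4n+4)=3c/\mu$. Lemma~\ref{lem:cap} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}: The Construction}
\label{sec:construction}
Call the values $0$, $1-\eps$, $1$ \emph{low}, \emph{middle}, \emph{high}. Low bidders bid $0$. Every other bidder receives a label and draws his bid privately from a distribution attached to the label. Let $\tau=\eps^2$ and
\[
N=\begin{pmatrix}3&5&-8\\5&-1&-4\\-8&-4&12\end{pmatrix},\qquad \alpha=(0,12,4).
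\]
The matrix $N$ is symmetric and its rows sum to zero.

\paragraph*{\bf Labels.}
With probability $16\tau/3$ the state is \emph{rare}. In the rare state, middle bidders get the label $O$, and each high bidder independently gets label $j\in\{1,2,3\}$ with probability $\alpha_j/16$. In the other states, middle bidders get the label $U$. These states specify the pair $(i,j)$ of labels that the two bidders would get if high. Their probabilities are chosen so that the overall probability of $(i,j)$ is $\frac19+\frac\tau{54}N_{ij}$, which is possible for small $\eps$.

The following table gives $20$ times the probability of each kind of opponent, given one's own label.
\begin{center}
\begin{tabular}{c|cccccc}
own label & low & $U$ & $1$ & $2$ & $3$ & $O$\\\hline
$i\in\{1,2,3\}$ & $1$ & $1-\tau\alpha_i$ & $6+\tau N_{i1}$ & $6+\tau N_{i2}$ & $6+\tau N_{i3}$ & $\tau\alpha_i$\\
$U$ & $1$ & $1$ & $6+O(\tau)$ & $6+O(\tau)$ & $6+O(\tau)$ & $0$\\
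$O$ & $1$ & $0$ & $0$ & $13.5$ & $4.5$ & $1$
\end{tabular}
\end{center}

\paragraph*{\bf Bids.}
We describe a bid $b<1$ by $z=1/(1-b)$. On winning, a high bidder earns $1/z$ and a middle bidder earns $1/\lambda(z)$, where $\lambda(z)=z/(1-\eps z)$.

There are breakpoints $1<z_0<z_1<z_2<z_3$. Label $U$ bids in $[1,z_0]$, label $j$ bids in $[z_{j-1},z_j]$, and label $O$ bids in $[z_2,z_3]$. Let $S_{ij}$ be $20$ times the probability that label $i$ wins at $z_j$. From the table,
\[
(S_{ij})_{i=1,2,3;\ j=0,1,2,3}=\begin{pmatrix}2&8+3\tau&14+8\tau&20\\2-12\tau&8-7\tau&14-8\tau&20\\2-4\tau&8-12\tau&14-16\tau&20\end{pmatrix}.
\]
Set $z_0=2/(1+\eps)$ and $z_j=z_{j-1}S_{jj}/S_{j,j-1}$. As $\eps\to0$, the breakpoints tend to $2,8,14,20$.

Label $U$ uses the distribution function $\lambda(z)/\lambda(1)-1$. Labels $1$ and $2$ are uniform in $z$ on their intervals. Let $\Gamma$ be the uniform distribution function on $[z_2,z_3]$, and let $\theta=4\tau/(6+12\tau)$. Labels $O$ and $3$ use
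\[
\Gamma_O=\min\Big\{1,\ \frac{14.5\,\big(\lambda(z)/\lambda(z_2)-1\big)-4.5(1+\theta)\Gamma(z)}{1-4.5\,\theta}\Big\},\qquad \Gamma_3=\Gamma-\theta(\Gamma_O-\Gamma).
\]
In the rare state, label $O$ beats label $2$, so the allocation is inefficient. Appendix~\ref{app:counter} verifies that every label best responds. Setting $\tau=0$ instead gives the symmetric Bayes-Nash equilibrium, in which higher values always bid more.

\section{Applications to Learning in Specific Auctions}
\label{sec:applications}
Proposition~\ref{prop:reduction} and Theorem~\ref{thm:main} give our main conclusion. The revenue bound uses $|\max_ib_i-\max_i\beta(v_i)|\le\sum_i|b_i-\beta(v_i)|$.

\begin{corollary}[Convergence]\label{cor:learning}
Under Assumption~\ref{as:prior}, if the bidders have contextual swap regret at most $\CSReg(T)$, then for every $i$,
\[
\frac1T\sum_{t=1}^T\E\big|b_i^t-\beta(v_i^t)\big|\le C\Big(\frac{\CSReg(T)}T\Big)^c .
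\]
The seller's expected revenue per round is within $nC(\CSReg(T)/T)^c$ of the equilibrium revenue.
\end{corollary}

With the algorithm of Proposition~\ref{prop:algorithm}, the error is $O(T^{-c/5})$. The corollary also rules out tacit collusion among bidders with small swap regret, even if they share randomness. The next proposition shows that the usual priors are covered.

\begin{proposition}[Log-concave priors]
Suppose $f$ is bounded, continuous and positive on $(0,1)$, $\ln F$ is concave, and $vf(v)/F(v)\le A$ on $(0,1)$. Then Assumption~\ref{as:prior} holds with $\mu=e^{-kA}$.
\end{proposition}
\begin{proof}
Let $\gamma=f(v)/F(v)$. Concavity gives $F(w)/F(v)\le e^{-\gamma(v-w)}$, so $m(v)\le(1-e^{-k\gamma v})/(k\gamma)$. By \eqref{eq:beta}, $\beta'(v)\le1-e^{-kA}$.
\end{proof}

This covers the concave priors with such a density, for which $A=1$. A log-concave density has a log-concave distribution function \citep{bagnoli2005}, so it also covers the truncated normal and exponential priors and the Beta priors with both parameters at least $1$. The latter include the convex priors $F(v)=v^A$ with $A>1$.

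\begin{corollary}[Non-convergence]
For the prior of Theorem~\ref{thm:counter} with a small rational $\eps$, there is a sequence of strategy profiles with contextual swap regret $O(1)$ under which the item is allocated inefficiently in $\Omega(T)$ rounds in expectation.
\end{corollary}
\begin{proof}
The states of Section~\ref{sec:construction} have rational probabilities. Cycle through them periodically with these frequencies. No deviation has positive expected gain over a full period, so the regret is at most the length of one period.
\end{proof}

\section{Discussion}
\label{sec:discussion}
For the standard priors, the Bayes-Nash equilibrium of the symmetric first-price auction follows from vanishing swap regret alone. For arbitrary priors it does not.

Our results stop short in two respects. First, the exponent $c$ is small, and we have no reason to think that it is tight. It is small mainly because of the lowest bids, where Lemma~\ref{lem:apriori} gives only a crude bound. Second, our counterexample has atoms. We do not know whether a prior with a smooth positive density that violates Assumption~\ref{as:prior} can have a second correlated equilibrium.

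It would also be interesting to treat bidders with different priors, where no common scale of positions is available, and a seller who adapts her reserve price while the bidders learn.

\appendix

\section{Details about the Learning Algorithm: Proof of Proposition~\ref{prop:algorithm}}
\label{app:algorithm}
With $S$ contexts, $A$ actions, bounded rewards and bandit feedback, expected contextual swap regret $O(A\sqrt{ST})$ is achievable \citep[Proposition 2.1]{lin2025}, by running the algorithm of \citet{ito2020} in each context.

Let $K=\lceil T^{1/5}\rceil$, and use the grid $\{0,\frac1K,\dots,1\}$ both for contexts and for actions. The context is the value rounded down, $\hat v$. Action $g$ submits the bid $b=\min\{g,\hat v\}$. Its reward is $(\hat v-b)\one[\text{win}]$, which is at most the true utility.

Given a deviation $d$, let $\hat d$ be the smallest grid point strictly above $d$, or $\hat v$ if $d\ge\hat v$. The reward of $\hat d$ is at least the payoff of $d$ minus $2/K$. Given $\hat v$, the exact value is independent of the current bids. So $\hat d$ acts as a mixture, the same in every round, of functions of the context and the action. The regret is therefore $O(K^{3/2}\sqrt T+T/K)=O(T^{4/5})$. \qed

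\section{Missing Proofs from Section~\ref{sec:oneshot}}

\subsection{Proof of Lemma~\ref{lem:cap}}
\label{app:cap}
Let $\eta=\delta^{\mu/3}$. The deviation $\min\{b,v\}$ shows that $\E[(b_i-v_i)_+\one[i\text{ wins}]]\le\delta$. So the winner bids at least $\eta$ above his value with probability at most $n\delta/\eta$.

If $b_i\ge v_i+2\eta$ and all other values are at most $\eta$, then the winner, whoever he is, bids at least $\eta$ above his value. These two events are independent. By \eqref{eq:beta}, $kf(v)/F(v)\le1/(\mu v)$, so $F(\eta)^k\ge\eta^{1/\mu}$. Hence
\[
\Pr[b_i\ge v_i+2\eta]\le n\delta\,\eta^{-1-1/\mu}\le n\delta^{1/3}\le n\eta ,
\]
and capping changes $b_i$ by at most $(n+2)\eta$ in expectation.

Capping all bids does not lower any bidder's expected utility. Indeed, if $b_i\le v_i$ he faces lower bids, and otherwise his utility rises to $0$. Let $d$ be a deviation in the capped profile, and use $\min\{d+2\eta,v\}$ in the original profile. Unless some opponent has $b_j\ge v_j+2\eta$, this earns at least the payoff of $d$ minus $2\eta$. So the expected gain of $d$ is at most $\delta+2\eta+n^2\eta\le(n^2+3)\eta$. \qed

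\subsection{Proof of Lemma~\ref{lem:single}}
\label{app:single}
We drop the index $i$ and write $H$ for $\bar H_i$. Let $r'=r/M(a)$ and $J=\int_{I\cap[a,\infty)}H(y)y^{-n-1}dy$. If $q,s\le a$, then $X=J=0$ and there is nothing to prove. Three cases remain.

\paragraph*{\bf Case 1: $s<q$ and $a<q$.}
Let $\sigma=\max\{s,a\}$. Let $P=p$ if $s>a$, and $P=H(a)$ otherwise. Then $P\ge p$ and
\[
X=P\sigma^{-n}-J-H(q)q^{-n}.
\]
Put $\Theta=\pi(q,s)/\pi(q,\sigma)$ and $D=\ln(q/\sigma)$. For $y=\sigma e^\zeta$ with $\zeta\in[0,D]$, we have $\pi(q,y)\ge M(q)\ge M(a)$. So \eqref{eq:obey} and Lemma~\ref{lem:margin}(b) give
\[
H(y)\le\Theta Pe^{k\zeta}\varphi(\zeta)+r',\qquad\text{where }\ \varphi(\zeta)=e^{-k\zeta}\frac{1+kD}{1+k(D-\zeta)} .
\]
Here $\varphi(0)=1$ and $(\ln\varphi)'=-k\frac{k(D-\zeta)}{1+k(D-\zeta)}\le0$. Let $\nu$ be the probability measure on $[0,D]$ with density $e^{-\zeta}$ and an atom of mass $e^{-D}$ at $D$. Integrating the bound on $H$ gives
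\begin{align}
J+H(q)q^{-n}&\le\Theta P\sigma^{-n}\textstyle\int\varphi\,d\nu+r'a^{-n},\label{eq:c1}\\
J&\le\Theta P\sigma^{-n}\min\{1,D\}+r'a^{-n}.\label{eq:c2}
\end{align}

Suppose $s>a$. Then $\Theta=1$ and $\ell=\min\{1,D\}$. On $[0,\ell/2]$ we have $(\ln\varphi)'\le-\ell/3$, so $\varphi\le e^{-\ell^2/6}$ on $[\ell/2,D]$. This set has $\nu$-measure at least $1/2$, so $1-\int\varphi\,d\nu\ge\ell^2/14$. By \eqref{eq:c1} and then \eqref{eq:c2},
\[
X\ge\tfrac{\ell^2}{14}P\sigma^{-n}-r'a^{-n}\ge\tfrac\ell{14}J-2r'a^{-n}.
\]

Suppose $s\le a$, so that $a\in I$. We have $\Theta\le v(q)/M(q)\le1/\mu$. If $\ell<1$, Lemma~\ref{lem:margin}(b) also gives $\Theta\le1+k\ell$. In either case $\Theta-1\le k\ell/\mu$. By \eqref{eq:c1} and \eqref{eq:c2},
\[
X-\tfrac\mu{15}\ell J\ge-\big(\tfrac k\mu+\tfrac1{15}\big)\ell\,H(a)a^{-n}-2r'a^{-n},
\]
and $\frac k\mu+\frac1{15}\le\frac n\mu$.

\paragraph*{\bf Case 2: $a<q\le s$.}
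Here $s=qe^\ell$ with $k\ell<1$, and $X=ps^{-n}+J-H(q)q^{-n}$. Let $\rho=1-k\ell-\frac\mu2k^2\ell^2$. Lemma~\ref{lem:margin}(c) gives $\rho\ge0$, and together with \eqref{eq:obey} at $x=q$ it gives $\rho p\ge H(q)-r'$.

Since $n\le2k$ and $2^{j-1}\le j!$,
\[
\frac{ke^{n\ell}+1}n=1+\sum_{j\ge1}\frac{kn^{j-1}}{j!}\ell^j\le\frac1{1-k\ell}.
\]
So $Q=\frac{ke^{n\ell}+1}n+\frac\mu2\ell^2$ satisfies $Q\rho\le1$, and therefore $p\ge Q(H(q)-r')$. Also $Q\le9$, because $n\ell\le2$.

As $H$ is nondecreasing, $J\ge J_0:=H(q)q^{-n}(1-e^{-n\ell})/n$. Note that $J_0\le\ell H(q)q^{-n}$. Therefore
\begin{align*}
X&\ge(J-J_0)+\frac{H(q)}{q^n}\Big(Qe^{-n\ell}+\frac{1-e^{-n\ell}}n-1\Big)-9r'a^{-n}\\
&=(J-J_0)+\frac{H(q)}{q^n}\cdot\frac\mu2\ell^2e^{-n\ell}-9r'a^{-n}\\
&\ge(J-J_0)+\tfrac\mu{15}\ell J_0-9r'a^{-n}\ \ge\ \tfrac\mu{15}\ell J-9r'a^{-n}.
\end{align*}

\paragraph*{\bf Case 3: $q\le a<s$.}
Now $a\in I$, $p\ge H(a)$ and $\ln(s/a)\le\ell$. So
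\[
X=ps^{-n}+J-H(a)a^{-n}\ge J-\big(1-(a/s)^n\big)H(a)a^{-n}\ge J-n\ell\,H(a)a^{-n}.\tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{lem:apriori}}
\label{app:apriori}
By \eqref{eq:lower}, $\Pr[a\in I_i\mid\omega]\le G_i(a)+a\le4G_i(a)$. Hence $\Phi(a)\le4n\,\E W(a)/a^n$, and it suffices to show $\E W(a)\le C(a^n+\delta/a)$.

Let $K=4^{1/\mu}$ and $x\ge a$. If $q_i>Kx$, Lemma~\ref{lem:margin}(a) gives $\pi(q_i,x)\ge\frac34v(q_i)$ and $v(q_i)\ge a/L$. Then \eqref{eq:obey} gives $\frac34\bar H_i(x)\le p_i+Lr_i/a$. Multiply by $\one[s_i\le a,\ q_i>Kx]$, take expectations, and sum over $i$:
\begin{equation}\label{eq:upward}
\frac34\sum_i\E\big[(G_i(a)-Kx)_+H_i(x)\big]\le\E W(a)+\frac{nL\delta}a=:Z .
\end{equation}
Taking $x=a$ and using $\frac{3n}4-1\ge\frac12$, we obtain
\begin{equation}\label{eq:first}
\tfrac12\E W(a)\le Ka\sum_i\E H_i(a)+\frac{nL\delta}a .
\end{equation}

Next take $x=Ra$ with $R=32nK$. Fix $i$ and a state. If $G_j(a)\le2Kx$ for all $j\ne i$, then $H_i(a)\le(2Kx)^k$. Otherwise some $j\ne i$ has $G_j(a)>2Kx$. Then $x<1$, so $G_i(x)\ge x/e$, and
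\[
H_i(a)\le G_j(a)\frac{H_j(x)}{G_i(x)}\le\frac{2e}x\,(G_j(a)-Kx)_+H_j(x).
\]
By \eqref{eq:upward}, $a\,\E H_i(a)\le(2KR)^ka^n+8Z/R$. Substituting into \eqref{eq:first} gives
\[
\tfrac12\E W(a)\le nK(2KR)^ka^n+\tfrac14Z+\frac{nL\delta}a,
\]
which rearranges to the claim. \qed

\subsection{Proof of Theorem~\ref{thm:counter}: Verification}
\label{app:counter}
All statements below hold for sufficiently small $\eps$. Recall that $\tau=\eps^2$.

\paragraph*{\bf The strategies are well defined.}
We have $\lambda(z_0)=2\lambda(1)$, so label $U$ has a valid distribution. Consider the fraction in the definition of $\Gamma_O$. It vanishes at $z_2$. As $\eps\to0$, the ratio of its derivative to $\Gamma'$ tends uniformly to $14.5\cdot\frac6{14}-4.5=\frac{12}7$. So $\Gamma_O$ is a distribution function with $\Gamma\le\Gamma_O\le2\Gamma$, and $\Gamma_3$ is a distribution function with $\Gamma_3'=(1+O(\tau))\Gamma'$.

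Let $P_c(z)$ be $20$ times the probability that the opponent bids at most $z$, given one's own label $c$. The only atom is at bid $0$. Bids above $z_3$ are worse than $z_3$, and low bidders clearly best respond. A bidder's value and bid determine his label almost surely. So it remains to show that each label maximizes its payoff over $[1,z_3]$ on its own support.

\paragraph*{\bf Labels $1,2,3$.}
The payoff of label $i$ is proportional to $P_i(z)/z$. Expanding the definition of the $z_j$ gives
\[
\ln\frac{S_{ij}}{z_j}=\ln(1+\eps)+\frac\tau{56}E_{ij}+O(\tau^2),\qquad E=\begin{pmatrix}0&0&-6&-102\\-336&-70&-70&-102\\-112&-105&-102&-102\end{pmatrix},
\]
with columns $j=0,1,2,3$. Let $V_i=S_{ii}/z_i$, which equals $S_{i,i-1}/z_{i-1}$ exactly. By the matrix $E$, the two other breakpoints give strictly less than $V_i$. Also $P_i(1)=1<V_i$, because $V_i=(1+\eps)(1+O(\eps^2))$.

The function $P_i$ is convex on $[1,z_0]$ and affine on $[z_0,z_1]$ and on $[z_1,z_2]$. So $P_i(z)\le V_iz$ on $[1,z_2]$, and equality holds on $[z_{i-1},z_i]$ for $i=1,2$. On $[z_2,z_3]$,
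\[
P_i=S_{i2}+(20-S_{i2})\Gamma+c_i(\Gamma_O-\Gamma),\qquad c_i=\tau\alpha_i-\theta(6+\tau N_{i3}).
\]
Since $c_3=0$, label $3$ gets exactly $V_3$ on this interval. Since $c_1<0$, label $1$ gets at most $V_1$. For label $2$, we have $c_2=8\tau+O(\tau^2)$ and $20-V_2z_3=-\frac{80}7\tau+O(\tau^2)$. Hence
\[
P_2(z)-V_2z=(20-V_2z_3)\Gamma+c_2(\Gamma_O-\Gamma)\le-11\tau\Gamma+9\tau\Gamma\le0 .
\]

\paragraph*{\bf Label $U$.}
The payoff is proportional to $P_U(z)/\lambda(z)$, and $P_U=\lambda/\lambda(1)$ on $[1,z_0]$. On $[z_0,z_3]$, we have $P_U'=(1+\eps)(1+O(\eps^2))$ almost everywhere, whereas
\[
\frac{\lambda'(z)}{\lambda(1)}\ge\frac{\lambda'(z_0)}{\lambda(1)}=\frac{(1+\eps)^2}{1-\eps}.
\]
So $P_U\le\lambda/\lambda(1)$ there.

\paragraph*{\bf Label $O$.}
On $[z_2,z_3]$, we have $P_O=14.5+4.5(1+\theta)\Gamma+(1-4.5\theta)\Gamma_O$. By the definition of $\Gamma_O$, the ratio $P_O/\lambda$ is at most $V_O=14.5/\lambda(z_2)$, with equality on the support of $\Gamma_O$.

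On $[1,z_1]$, we have $P_O=1$, so $P_O/\lambda\le1$, while $V_O\to14.5/14>1$. On $[z_1,z_2]$, the ratio $P_O/\lambda$ and its derivative converge to those of $2.25-17/z$. So the ratio is increasing there, and it equals $V_O$ at $z_2$. Thus label $O$ best responds as well. \qed

\end{document}
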